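\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\begin{document}
\title{Finite ghost-free quantum gravity with the lowest ultraviolet exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly non-local gravity has ghost-free, UV-finite versions when its form factors grow like $\Box^\gamma$ with $\gamma\geqslant3$. We lower the exponent to $\gamma=1$, the least possible integer. At this exponent a non-local divergence appears at one loop. We compute it and show that the counterterms are local at all orders if and only if the spin-two and spin-zero form factors have asymptotic ratio $10$. At that ratio we give a closed-form action, with three terms cubic in the curvature, whose suitable dimensional continuation needs no counterterm at any loop order. The Gauss--Bonnet divergence cancels too. Every Ricci-flat metric solves the same theory, so its conformal extension contains the known rescaled black holes.
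\end{abstract}

\section{Introduction}

Higher derivatives improve the ultraviolet (UV) behaviour of gravity. Four derivatives make it renormalizable \cite{Stelle}, and six or more make it super-renormalizable \cite{ALS}, but a polynomial action of this kind has ghosts. Kuz'min and Tomboulis removed the ghosts with entire form factors that approach polynomials at large momentum \cite{Kuzmin}. Modesto and Rachwa\l{} then added ``killer'' operators that cancel the remaining divergences \cite{finite}. In \cite{MR} they also cancelled the Gauss--Bonnet divergence and made the theory Weyl invariant. That construction assumes form factors growing like $\Box^\gamma$ with $\gamma\geqslant3$, which means at least ten derivatives in the UV. Later work includes the coupling to matter \cite{matter} and further study of the cancellation of divergences in ghost-free models \cite{KMR}.

The case $\gamma=1$, with six derivatives, is understood for local actions. Anselmi computed the one-loop counterterms modulo the Gauss--Bonnet term and found cubic couplings for which the other beta functions vanish \cite{Anselmi}. The Gauss--Bonnet coefficient of the model without cubic terms was computed in \cite{RMPS}, and finite models with cubic killers are also discussed in \cite{Rachwal}. All these local theories have extra poles, real or complex.

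One may ask whether six derivatives suffice for a finite theory whose only pole is the graviton. Attaching entire form factors to a finite local model generally fails, because at $\gamma=1$ the form factors are themselves renormalized. Below we determine exactly when this happens. We then construct a finite ghost-free theory with $\gamma=1$ and give its conformal extension.

\section{Ghost-free gravity with six derivatives in the UV}

We use Euclidean signature, $\Delta=-\Box$, the Weyl tensor $C$ and the traceless Ricci tensor $S$. The action is $(16\pi^2f)^{-1}\int\sqrt g\,{\cal L}$, so that $f$ counts loops. We take the Lagrangian of \cite{MR} without the Riemann form factor,
\begin{eqnarray}
&&{\cal L}=-\zeta\left[R+R\gamma_0(\Box)R+R_{\mu\nu}\gamma_2(\Box)R^{\mu\nu}\right]+{\cal V},\label{class}\\
&&\gamma_2=\frac{e^{H_2}-1}{\Box},\qquad \gamma_0=-\frac{(e^{H_0}-1)+2(e^{H_2}-1)}{6\Box}.\nonumber
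\end{eqnarray}
Here $\zeta>0$, and the $H_i$ are real entire functions of $\Delta$ with $H_i(0)=0$. The propagator is proportional to $k^{-2}(e^{-H_2}P^{(2)}-\frac12e^{-H_0}P^{(0)})$, so its only pole is the graviton.

We say that the theory has exponent $\gamma$ if each $(e^{H_i(z)}-1)/z$ is a polynomial of degree $\gamma$ plus a remainder that decays faster than any power in a sector around the positive real axis. The potential ${\cal V}$ is local, at least cubic in the curvature, and has at most $2\gamma+4$ derivatives. For $\gamma=1$, after rescaling $f$, we can write
\begin{equation}
{\cal L}=-\zeta R+S_{\mu\nu}F_2(\Delta)S^{\mu\nu}+\frac1{12}R\left[\eta^{-1}F_0(\Delta)-F_2(\Delta)\right]R+{\cal V},
\label{L}
\end{equation}
where
\begin{equation}
F_i(z)=z+\mu_i+\psi_i(z),\qquad zF_2=\zeta(e^{H_2}-1),\qquad zF_0=-2\eta\zeta(e^{H_0}-1).
\end{equation}
The $\psi_i$ are the decaying remainders, and $-2\eta=\lim_{z\to+\infty}e^{H_2-H_0}$. Our first result is the following.

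\medskip\noindent
(A) {\it For $\gamma=1$ and any cubic ${\cal V}$, local counterterms suffice at all loop orders if and only if $\eta=-5$, that is, $e^{H_2}/e^{H_0}\to10$.}
\medskip

For the second, set $S^3=S^\mu_\nu S^\nu_\rho S^\rho_\mu$ and $CSS=C_{\mu\rho\nu\sigma}S^{\mu\nu}S^{\rho\sigma}$, and take
\begin{equation}
{\cal V}=v_1R^3+\left(v_2+\frac13\right)RS^2+(v_3+2)S^3+(v_4-1)CSS.
\label{V}
\end{equation}
Let ${\rm Ein}(p)=\int_0^p(1-e^{-t})\,dt/t=\gamma_{\rm E}+\ln p+E_1(p)$. We modify the Kuz'min function to
\begin{equation}
\Phi(p)=\exp\left[{\rm Ein}(p)-\gamma_{\rm E}+(c_0p-1)e^{-p}\right],\qquad c_0=1-eE_1(1).
\end{equation}
The exponent is entire, $\Phi(1)=\Phi'(1)=1$, and $\Phi(p)-p=O(p^2e^{-p})$ at infinity in $|\arg p|\leqslant3\pi/8$. In units with $\zeta=1$ we choose
\begin{eqnarray}
&&e^{H_2}=\Phi(1+\sqrt6\,z+z^2),\qquad e^{H_0}=\Phi(1+z^2/10),\qquad v_2=-\frac13,\nonumber\\
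&&v_1=\frac1{144}-\frac1{180}\sqrt{\frac{7183}{2160}}\approx-0.003187,\qquad v_4=-1-\sqrt{\frac{4912}{495}}\approx-4.150,\label{point}\\
&&v_3=\frac{70-25v_4-\sqrt{575v_4^2-6100v_4-11122}}{45}\approx0.4116.\nonumber
\end{eqnarray}
This theory has $\gamma=1$, $\eta=-5$, $\mu_2=\sqrt6$, $\mu_0=0$ and $\psi_i(0)=0$.

\medskip\noindent
(B) {\it The theory (\ref{point}) has a continuation to $d=4-\epsilon$ dimensions that needs no counterterm at any loop order, and all its beta functions vanish in four dimensions. The continued couplings are independent of $f$ and analytic at $\epsilon=0$, where they take the values (\ref{point}). Every Ricci-flat metric solves the four-dimensional field equations.}
\medskip

Both statements concern off-shell UV divergences in perturbation theory. We prove that the $O(\epsilon)$ terms in (B) exist, but do not compute them. Spacetime has no boundary, so the total derivative $\Box R$, which \cite{MR} also considers, does not contribute. We keep the Gauss--Bonnet density $E_4=C^2-2S^2+R^2/6$.

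\section{Non-local divergences}

We first recall the local theory, $\psi_i=0$. Give weight $1$ to a derivative, $2$ to $\mu_i$ and $4$ to $\zeta$. Use a background gauge with a fourth-order weight operator, included also in the ghost action. All propagators then fall like $k^{-6}$, and all vertices have weight $6$. It is known that the $L$-loop counterterm is a gauge-independent, covariant, local functional of the metric of weight $6-2L$ \cite{ALS,Anselmi,BRST}. The fields, $f$, $\eta$ and ${\cal V}$ are not renormalized.

The rest of (\ref{L}) is $S\psi_2(\Delta)S+R\psi_R(\Delta)R$, with $\psi_R=(\eta^{-1}\psi_0-\psi_2)/12$. Let ${\cal C}$ be the boundary of a narrow sector that contains $[0,\infty)$ and has its vertex on the negative axis. For either remainder, Cauchy's theorem gives
\begin{equation}
\psi(\Delta)=\int_{\cal C}\frac{dz}{2\pi i}\,\frac{\psi(z)}{z-\Delta},\qquad \int_{\cal C}\psi(z)\,dz=0.
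\label{Cauchy}
\end{equation}
Expanding the resolvent, each non-local vertex becomes the $z$-integral of an open chain. The chain has propagators $(z-k^2)^{-1}$, two end vertices from the curvatures, and intermediate vertices from $\sqrt g\,(z-\Delta)$. All these vertices are local, and they have weight $2$ if $z$ has weight $2$. We regard a chain as a line of an auxiliary field $\chi$, either a scalar or a traceless symmetric tensor in an orthonormal frame. The chains with only two gravitons are included in the graviton propagator, whose large-$k$ expansion they leave unchanged.

On ${\cal C}$ we have $|z-k^2|\geqslant c\,(1+|z|+k^2)$ for some $c>0$. The chain propagators and their momentum derivatives therefore obey the power-counting bounds uniformly in $z$, while the vertices are polynomial in $z$. Minimal subtraction of all divergent subgraphs \cite{Collins} then gives finite amplitudes that are polynomially bounded in each $z$. These can be integrated against $\psi$. It remains to list the subtractions.

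Consider a one-particle irreducible subgraph with $L$ loops, $V$ local vertices, $I$ graviton or ghost lines, and $N$ connected chain segments. A segment with $j$ vertices has $j-1$ propagators, so its weight is $2$. Since $I-V-N=L-1$, the degree of divergence is at most
\begin{equation}
4L-6I+6V+2N=6-2L-4N.
\label{degree}
\end{equation}
For $N=0$ the subtractions are those of the local theory, because they depend only on the large-$k$ expansion of the propagators. The only other divergent case is $L=N=1$. It is logarithmic, so its pole is independent of $z$ and of the momenta. There are three possibilities.

\begin{itemize}
\item The segment contains both ends of its chain. Then $z$ occurs nowhere else in the graph, and the pole integrates to zero by (\ref{Cauchy}).
\item It contains one end. The pole is linear in $\chi$.
\item It contains neither end. The pole is quadratic in $\chi$.
\end{itemize}

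The last two are one-loop divergences of a local covariant theory of $g$ and $\chi$. Graphs with ghost or BRST-source legs and a chain segment converge, so the Slavnov--Taylor identity makes these poles covariant. The linear one is thus a multiple of $\sqrt g\,\chi$, which exists only for the scalar. Its subtraction replaces $R$ by $R+c'$, with $c'$ constant, at the ends of the chain. Since $\Delta$ annihilates constants, the resulting counterterm is local:
\begin{equation}
\int\sqrt g\,\left[(R+c')\psi_R(\Delta)(R+c')-R\psi_R(\Delta)R\right]=\psi_R(0)\int\sqrt g\,(2c'R+c'^2).
\label{tadpole}
\end{equation}

The quadratic pole is a mass term $\sqrt g\,\chi^2$, and we can compute it for constant $\chi$ in flat space. At large $k$ the quadratic gravitational Lagrangian is $k^2(|\delta S^{(2)}|^2+\eta^{-1}|\delta S^{(0)}|^2)$. The spin-two part has five components, and $\delta C^2=2|\delta S^{(2)}|^2$, $\delta R^2=12|\delta S^{(0)}|^2$. In units of $8\pi^2f/k^2$ the contractions are therefore
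\begin{equation}
\delta S^2\to5+\eta,\qquad \delta C^2\to10,\qquad \delta R^2\to12\eta.
\label{contr}
\end{equation}
We also record the second-order part of $\int\sqrt g\,R$ on a plane wave,
\begin{equation}
{\cal I}=k^{-2}\left(-\frac12\delta C^2+\frac16\delta R^2\right).
\label{EH}
\end{equation}

The kinetic term of $\chi$ is $\sqrt g\,|\partial\chi+{\cal A}\chi|^2$, where ${\cal A}$ is the spin connection, with curvature ${\cal F}$. Vertices proportional to $z$ give convergent graphs. The seagull and exchange graphs add up to
\begin{equation}
|{\cal A}_\mu\chi|^2-k^{-2}|k^\mu{\cal A}_\mu\chi|^2=\frac1{2k^2}|{\cal F}_{\mu\nu}\chi|^2.
\label{mass}
\end{equation}
This vanishes for the scalar. On the nine-dimensional space of traceless tensors, $-{\rm tr}\,{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}=6\,{\rm Riem}^2$, and a plane wave has $\delta{\rm Riem}^2=4\,\delta S^2$. After angular averaging, (\ref{mass}) becomes $\frac43k^{-2}\delta S^2\chi^2$. The UV pole of $\int d^dk\,(2\pi)^{-d}k^{-4}$ is $1/(8\pi^2\epsilon)$, so $\Delta$ is shifted by $4(5+\eta)f/(3\epsilon)$. The one-loop effective action thus contains
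\begin{equation}
\Gamma_{\rm div}\supset\frac{4(5+\eta)}{3(4\pi)^2\epsilon}\int\sqrt g\;S_{\mu\nu}\,\psi_2'(\Delta)\,S^{\mu\nu}.
\label{nonlocal}
\end{equation}

As a check, apply the same rules to the Hodge Laplacian on one-forms, whose zero modes on a torus cannot be lifted. The connection gives $\frac12(5+\eta)$. The Ricci potential gives $\frac14(2\eta-5)$ at first order and $-\frac14(5+4\eta)$ at second order. The sum is zero, as it must be.

The remainder $\psi_2$ is not identically zero, since otherwise $e^{H_2}$ would be a quadratic polynomial without zeros. As $\psi_2$ decays, $\psi_2'$ is not a polynomial. Hence (\ref{nonlocal}) is non-local unless $\eta=-5$. If $\eta=-5$, the mass subtraction vanishes, and by (\ref{degree}) it has no higher-loop corrections. This proves (A).

We have also shown that, for $\eta=-5$ and $\psi_R(0)=0$, the counterterms are exactly those of the local theory at every order.

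\section{One-loop beta functions}

We now need the local divergence, which we write as $-(16\pi^2\epsilon)^{-1}\int\sqrt g\,B$ with
\begin{equation}
B=\beta_CC^2+\beta_SS^2+\beta_{R^2}R^2+\beta_RR+\beta_1.
\end{equation}
The formulas printed in \cite{Anselmi} have $\eta=-1/2$ and omit $E_4$, so we derive all five coefficients. With $a=1+v_4$, $m=\eta(v_2+36v_1)$ and $q=12v_2-3v_3+2v_4$, they are
\begin{eqnarray}
\beta_1&=&\frac52\mu_2^2+\frac12\mu_0^2-(5-2\eta)\zeta,\label{b1}\\
\beta_R&=&5\left(v_2+\frac13\right)\mu_2+\left(m-\frac12+\frac5{6\eta}\right)\mu_0,\label{bR}\\
\beta_{R^2}&=&\frac52\left(v_2+\frac12\right)^2+\frac12\left(m-\frac12\right)^2+(15+6\eta)v_1-\frac{881}{540},\label{bRR}\\
\beta_C&=&\frac{307}{90}-\frac{5+\eta}6\,a+\frac{7+8\eta}{96}\,a^2,\label{bC}\\
3\beta_S&=&\frac{1387}{30}+(15+22\eta)v_2+(35+4\eta)v_3+\frac{10}3v_4\nonumber\\
&&+\,5v_3^2+\frac{25}6v_3v_4+\frac{55}{18}v_4^2+\frac{\eta^2}2(4v_2+v_3)^2+\frac{5\eta}{36}q^2.\label{bS}
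\end{eqnarray}

Let $b(H)$ be the contribution of $\frac12{\rm Tr}\ln H$ to $B$. It is additive under products of operators \cite{Scott}. We use the standard formulas \cite{BV}
\begin{eqnarray}
&&b(\Delta+Y)={\rm tr}\left[\frac{{\rm Riem}^2-{\rm Ric}^2}{180}+\frac12\left(\frac R6-Y\right)^2+\frac1{12}{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}\right],\label{heat}\\
&&b(1+Q)=-{\rm res}\,Q+\frac12{\rm res}\,Q^2\qquad\mbox{for $Q$ of order $-2$}.\label{res}
\end{eqnarray}
The residue is normalized by ${\rm res}(Y\Delta^{-2})={\rm tr}\,Y$. On a Ricci-flat space ${\rm res}(Y\Delta^{-1})=0$ and ${\rm res}(Y^{\mu\nu}\nabla_\mu\nabla_\nu\Delta^{-2})=\frac12{\rm tr}(Y^{\mu\nu}{\cal F}_{\mu\nu})$.

Terms in the Hessian whose coefficients have weight above $4$ do not affect $B$, and we drop them. In particular the Hessian is gauge invariant to this accuracy, since the field equations have weight $6$. Thus $B$ is $b$ of the Hessian on a gauge slice, minus $b$ of the Gram operator of the gauge modes projected orthogonally to the slice. Three backgrounds determine $B$. On the first two we use the slice $h=h^{\rm TT}+2\sigma g$. Its Gram operator is ${\mathbb L}^\dagger{\mathbb L}$, where $({\mathbb L}\xi)_{\mu\nu}$ is the traceless part of $2\nabla_{(\mu}\xi_{\nu)}$.

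\medskip\noindent{\it The sphere.}
Let $\Delta_L$ be the Lichnerowicz operator, $X=\Delta_L-R/2$, and ${\cal D}$ the traceless part of $\nabla\nabla$. On any Einstein space,
\begin{equation}
\delta S=\frac12Xh^{\rm TT}-2{\cal D}\sigma,\qquad \delta R=6\left(\Delta-\frac R3\right)\sigma,\qquad {\cal D}^\dagger{\cal D}=\frac34\Delta\left(\Delta-\frac R3\right).
\label{Einstein}
\end{equation}
On the sphere, $\Delta_L=\Delta+2R/3$ on traceless tensors. Put $U(R)=-\zeta R+\frac1{12}(\mu_0/\eta-\mu_2)R^2+v_1R^3$. Up to constant factors, the two blocks of the Hessian are
\begin{eqnarray*}
&&X\left\{X^2+[\mu_2+(v_2+1/6)R]X-U'(R)\right\},\\
&&(\Delta-R/3)\left\{\Delta^2+[\mu_0+(m-1/3)R]\Delta-2\eta(\zeta+3v_1R^2)\right\}.
\end{eqnarray*}
The Gram operator is proportional to $\Delta-R/4$ on transverse vectors and to $\Delta-R/3$ on scalars. We evaluate (\ref{heat}) on TT tensors by subtracting vectors from traceless tensors, and on transverse vectors by subtracting scalars from vectors. This gives
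\[
b(X+\mu)_{\rm TT}=\frac52\left(\mu+\frac R3\right)^2-\frac{301R^2}{432},\qquad
b(\Delta+\mu)_{\rm scalar}=\frac12\left(\mu-\frac R6\right)^2-\frac{R^2}{2160},
\]
and $b({\mathbb L}^\dagger{\mathbb L})=253R^2/1080$. Factorizing the blocks, we obtain
\[
B=\frac52[\mu_2+(v_2+1/2)R]^2+\frac12[\mu_0+(m-1/2)R]^2+5U'+2\eta(\zeta+3v_1R^2)-\frac{881}{540}R^2.
\]
This proves (\ref{b1})--(\ref{bRR}). The remaining coefficients do not depend on $\mu_i$ or $\zeta$, which we now omit.

\medskip\noindent{\it A Ricci-flat space.}
Here $\Delta_L=\Delta-2{\sf C}$, with $({\sf C}h)_{\mu\nu}=C_{\mu\rho\nu\sigma}h^{\rho\sigma}$. Let $\Pi_2,\Pi_1,\Pi_0$ project traceless tensors onto their TT, transverse-vector and scalar parts. By (\ref{Einstein}), the quadratic Lagrangian is
\[
\delta S\cdot\left[\Delta_L(\Pi_2+\eta^{-1}\Pi_0)+a{\sf C}\right]\delta S.
\]
In units of $C^2/180$, the value of $b(\Delta_L)$ is $200$ on TT tensors, $1$ on scalars and $-11$ on vectors. Hence
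\[
B=\frac{600+3+11}{180}C^2+b(1+Q),\qquad Q=a(\Pi_2+\eta\Pi_0)\Delta_L^{-1}{\sf C}.
\]

Define $x_j$ by ${\rm res}({\sf C}\Pi_j\Delta_L^{-1})=x_jC^2$. Since ${\rm tr}\,{\sf C}^2=\frac34C^2$, we have $x_0+x_1+x_2=\frac32$. Commuting derivatives gives ${\cal D}^\dagger{\sf C}{\cal D}=\frac18C^2\Delta$, and $\Pi_0=\frac43{\cal D}\Delta^{-2}{\cal D}^\dagger$, so $x_0=\frac16$. The identities
\[
\Pi_1+\frac32\Pi_0=\frac12{\mathbb L}\Delta^{-1}{\mathbb L}^\dagger,\qquad
({\mathbb L}^\dagger{\sf C}{\mathbb L}\xi)^\nu=-2(C^{\mu\rho\nu\sigma}+C^{\mu\sigma\nu\rho})\nabla_\mu\nabla_\rho\xi_\sigma
\]
give $x_1+\frac32x_0=\frac34$. Thus $x_2=\frac56$ and ${\rm res}\,Q=\frac16a(5+\eta)C^2$.

For ${\rm res}\,Q^2$ the principal symbol suffices. Let $E$ be the electric part of $C$ along the momentum. On a TT tensor $t$, the operator ${\sf C}$ has the quadratic form $2\,{\rm tr}(Et^2)$, and the square of this block has trace $\frac73E^2$. The matrix element between $t$ and the unit scalar mode is $\frac2{\sqrt3}E\cdot t$, and the scalar block is zero. The angular average of $E^2$ is $C^2/16$. Therefore ${\rm res}\,Q^2=\frac1{48}a^2(7+8\eta)C^2$, which proves (\ref{bC}).

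\medskip\noindent{\it The cylinder.}
On the product of a line with the unit three-sphere, $R=6$, $C=0$ and $S={\rm diag}(-\frac32,\frac12,\frac12,\frac12)$. Hence $B=3\beta_S+36\beta_{R^2}$. A mode has frequency $\omega$, level $n$ and helicity $s=0,\pm1,\pm2$, with multiplicity $n^2-s^2$. Put $k^2=\omega^2+n^2$ and $y=n^2/k^2=\sin^2\theta$. Writing the mode sum in polar coordinates, a factor $k^{2j}\exp(\ell_1k^{-2}+\ell_2k^{-4}+\dots)$ in the determinant contributes to $B$ the amount
\begin{equation}
\langle2s^2\ell_1-2y\ell_2\rangle,\qquad \langle y\rangle=\frac12,\quad\langle y^2\rangle=\frac38,\quad\langle y^3\rangle=\frac5{16},
\label{modes}
\end{equation}
where the average is over $0<\theta<\pi$. The expansion is uniform in $\theta$ in a covariant gauge. Its total coefficients are independent of the slice, so we may compute them in any slice that is regular for $0<\theta<\pi$.

We use TT tensors $h_{ij}$, transverse vectors $h_{0i}$, and the metrics $e^{2\sigma}[(1+\varphi)^2d\tau^2+d\Omega_3^2]$. Their Gram factors are $1$, $n^2-4$ and $\nu=(n^2-1)(n^2-4)$. Let $t_{ij}$ be the traceless part of $\delta S_{ij}$, and set $E_{ij}=\delta C_{0i0j}$, $\rho=\delta S^0_0$, $r=\delta R$ and $w^2=\frac12\delta C^2$. The Gauss--Codazzi equations give
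\[
\begin{array}{ll}
|s|=2:& t=\frac12(k^2-1)h,\quad E=\frac14(\omega^2-n^2+1)h,\quad w^2=\frac14Jh^2,\\[3pt]
|s|=1:& t=2E=-\partial_\tau K,\quad w^2=k^2K^2,\quad K^2=\frac12(n^2-4)h_{0i}^2,\\[3pt]
s=0:& t=-D(\varphi+2\sigma),\quad E=-\frac12D\varphi,\quad w^2=|D\varphi|^2=\frac23\nu\varphi^2,\\[3pt]
& r=2(n^2-1)\varphi+6(k^2-3)\sigma,\quad \rho=\frac14r-2(n^2-4)\sigma.
\end{array}
\]
Here $J=(k^2-1)^2+4\omega^2$, $K$ is the extrinsic curvature, and $D$ is the traceless Hessian on the three-sphere. Changing variables to $w$ and $r$ cancels the Gram factors. It leaves the factors $J$, $k^2$ and $(k^2-3)^2$, which contribute $0$, $0$ and $9$.

After integration by parts, the six-derivative Lagrangian is
\[
2|\nabla^\alpha C_{\alpha\beta\mu\nu}|^2+\frac1{12\eta}|\nabla R|^2+v_1R^3+v_2RS^2+v_3S^3+v_4CSS.
\]
We have $4\int|\nabla\cdot C|^2=\int(|\nabla C|^2+\frac12RC^2)+O(C^3)$, and $\Delta=k^2+s^2-7$ on $\delta C$. The first two terms therefore give $(k^2+s^2-4)w^2+(k^2-1)r^2/(12\eta)$. Expanding the eigenvalues of $S$ gives, to second order, $S^3=-3-\frac32(S^2-3)-2\rho^2+3t^2$. Since $\int E_4$ is constant, the second-order parts of the cubic terms are
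\[
\begin{array}{ll}
R^3\to108\,{\cal I}+18r^2,&\quad RS^2\to9\,{\cal I}+6w^2+\frac12r^2-4\rho r,\\[3pt]
CSS\to-4E\cdot t,&\quad S^3\to-\frac32{\cal I}-\frac32w^2-\frac18r^2-2\rho^2+3t^2.
\end{array}
\]
Only the leading form (\ref{EH}) of ${\cal I}$ is needed. Its total coefficient is $\iota=108v_1+9v_2-\frac32v_3$.

After removing the factor $1/(12\eta)$ from the $r$ mode, each diagonal entry of the Hessian has the form $k^2+A+A'/k^2+\dots$, with
\[
\begin{array}{c|l|l}
&A&A'\\ \hline
|s|=2&6v_2+\frac32v_3+(4y-2)v_4&(1-y)[(4-16y)v_4-12v_3]-\iota\\[3pt]
|s|=1&6v_2-3+(\frac32-3y)v_3+(2y-2)v_4&-\iota\\[3pt]
s=0&6v_2-4+(\frac32-4y)v_3+(\frac43y-2)v_4&(4-8y)v_3+(4y-\frac43)v_4-\iota\\[3pt]
r&\eta[216v_1+(16y-6)v_2+(4y-3)v_3]-1&\eta[(48y-64)v_2+(20y-16)v_3+2\iota]
\end{array}
\]
The only mixing is between the two scalars. At leading order it is $-\frac29\sqrt{3/2}\,yq\,wr$. Summing (\ref{modes}) over the six modes gives
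\[
B=9+\sum\langle2s^2A+yA^2-2yA'\rangle+\frac49\eta q^2\langle y^3\rangle.
\]
Subtracting $36\beta_{R^2}$ yields (\ref{bS}).

\medskip
These results can be checked against the independent computation in \cite{Anselmi}. Take $\eta=-1/2$ and set its couplings $\alpha_4$ and $\alpha_6$ to zero. The dictionary is
\[
\begin{array}{ll}
v_1=-\frac1{16}(\alpha_1+4\alpha_2+16\alpha_3+\alpha_5),&\quad v_2=-\frac13-\frac34\alpha_1-\alpha_2-\frac5{12}\alpha_5,\\[3pt]
v_3=\alpha_5-\alpha_1-2,&\quad v_4=1-\alpha_5.
\end{array}
\]
The combinations $a_\gamma=2\beta_C+\beta_S$ and $a_\eta=2\beta_{R^2}-\frac13\beta_C+\frac12a_\gamma$ then reproduce, term by term, the two quadratic polynomials given there. For example, their constant terms are $756/240$ and $-508/240$.

\section{Finiteness at all loop orders}

Set $\eta=-5$ and $v_2=-1/3$. The one-loop coefficients reduce to
\begin{eqnarray}
&&\beta_C=\frac{307}{90}-\frac{11}{32}(1+v_4)^2,\qquad \beta_{R^2}=\frac12\left(180v_1-\frac54\right)^2-\frac{7183}{4320},\nonumber\\
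&&3\beta_S=\frac{45}4v_3^2+\left(\frac{25}2v_4-35\right)v_3+\frac5{18}v_4^2+\frac{130}9v_4+\frac{8011}{90},\label{reduced}\\
&&\beta_R=(1-180v_1)\mu_0,\qquad \beta_1=\frac52\mu_2^2+\frac12\mu_0^2-15\zeta.\nonumber
\end{eqnarray}
All five vanish at (\ref{point}). The first three equations are triangular in $v=(v_1,v_4,v_3)$ and their roots are simple, so their Jacobian is invertible. Also $1-180v_1\neq0$.

By (\ref{degree}), the Einstein term can still diverge at two loops, and the cosmological term at two and three loops. Cancelling beta functions between different orders would not by itself remove these poles. We remove them with $\epsilon$-dependent couplings, an idea from finite supersymmetric theories \cite{Kazakov}.

Keep the $\psi_i$ of (\ref{point}) fixed, so that the counterterms are those of the local theory. Add $\mu_EE_4+\lambda$ to (\ref{L}), and write $\vec\mu=(\mu_2,\mu_0,\mu_E)$. At subtraction scale $M$ the loop parameter is $f=f_{\rm bare}M^{-\epsilon}$, so $M\,d/dM=-\epsilon f\,d/df$. Counting weights, the exact flow in minimal subtraction is
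\begin{equation}
\epsilon\frac{d\vec\mu}{df}=-\vec b(v),\qquad
\epsilon\frac{d\zeta}{df}=\beta_R+c_1f,\qquad
\epsilon\frac{d\lambda}{df}=-\beta_1-f\,\vec c_2\cdot\vec\mu-c_3f^2.
\label{flow}
\end{equation}
Here $\vec b$ is an invertible linear function of $(\beta_C,\beta_S,\beta_{R^2})$. The higher-loop coefficients $c_1,\vec c_2,c_3$ are real polynomials in $v$, whose values we will not need. The bare couplings are constant along (\ref{flow}) and equal the renormalized ones at $f=0$. It is therefore enough to find a solution that is polynomial in $f$ and regular at $\epsilon=0$.

Take $\mu_2=\sqrt6$, $\mu_E=\lambda=0$ and $\mu_0=u_0+u_1f$. Solve the last equation of (\ref{flow}) by defining
\[
15\,\zeta(f)=15+\frac12\mu_0^2+f\,\vec c_2\cdot\vec\mu+c_3f^2.
\]
The other equations become
\begin{equation}
\vec b(v)=-\epsilon\,(0,u_1,0),\qquad (1-180v_1)(u_0+u_1f)+c_1f=\epsilon\frac{d\zeta}{df}.
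\label{IFT}
\end{equation}
Both sides of the second equation have degree at most one in $f$. Thus (\ref{IFT}) consists of five polynomial equations for the five unknowns $v,u_0,u_1$. At $\epsilon=0$ they are solved by the values (\ref{point}), with $u_0=0$ and $u_1=-c_1/(1-180v_1)$. The Jacobian there is block triangular, with invertible blocks $\partial\vec b/\partial v$ and $(1-180v_1){\bf 1}_2$. The implicit function theorem gives a real solution analytic in $\epsilon$.

Along this solution the renormalized couplings are regular at $\epsilon=0$, so the Green functions are UV-finite at every order in $f$. The bare couplings $v(\epsilon)$, $u_0(\epsilon)$ and $\zeta(0)=1+u_0^2/30$ are independent of $f$, have no poles, and tend to (\ref{point}). Finally, the right-hand sides of (\ref{flow}) vanish at $\epsilon=0$ for every $f$. This proves the finiteness statement in (B).

The neighbouring exponents follow from the same method. For $\gamma=0$ there is no potential, and a one-loop subgraph has degree at most $4-2N$. The poles in the two-point function that involve a chain grow at most like $p^2$ in the external momentum. The $p^4$ pole is therefore that of quadratic gravity. In the basis $(C^2,E_4,R^2)$ its $C^2$ coefficient is $133/20$ for all couplings \cite{AB}, so no theory with $\gamma=0$ is finite.

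For $\gamma=2$, take $F_i=z^2+\nu_i+\psi_i$ and $\eta<0$, with $e^{H_i}$ equal to $\Phi$ of the corresponding cubic polynomial. The degree (\ref{degree}) becomes $8-4L-6N$, so chains cause no divergences. By the contractions (\ref{contr}), the operators $R^2C^2$, $R^2S^2$, $R^4$ and $R^3$ add to $-B$ their coefficients times
\[
12\eta C^2+10R^2,\qquad 12\eta S^2+(5+\eta)R^2,\qquad 72\eta R^2,\qquad 36\eta R,
\]
and $\nu_0$ adds the constant $\nu_0$. This linear system is triangular and invertible. The only higher-loop divergence is a two-loop constant, which is removed as above with $\nu_0=u_0+u_1f$. Together with the range $\gamma\geqslant3$ of \cite{MR}, finite ghost-free theories thus exist for exactly the integers $\gamma\geqslant1$.

\section{Conformal extension and black holes}

Every term of (\ref{L}) and (\ref{V}) other than $-\zeta R$ is at least quadratic in the Ricci tensor. Its first variation vanishes when $R_{\mu\nu}=0$, so all Ricci-flat metrics are exact solutions. This completes the proof of (B).

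The term $CSS$ is what lets this property coexist with complete finiteness. In \cite{MR}, the finite theory uses a killer quartic in the Riemann tensor, while the black holes are obtained with a potential built from the Ricci tensor alone. A potential of the second kind does not change the Hessian on a Ricci-flat space, so it cannot adjust $\beta_C$. For $\gamma=1$ it has $v_4=1$, and (\ref{bC}) gives $\beta_C=733/360$ for every $\eta$. In particular, the explicit pure-gravity finite models of \cite{Anselmi} retain the divergence $B=\frac{733}{360}E_4$.

To introduce Weyl symmetry we use the compensator construction of \cite{Englert,MR}. In the continued action we substitute
\begin{equation}
g_{\mu\nu}=(\kappa\phi)^{4/(d-2)}\hat g_{\mu\nu},
\end{equation}
with $\kappa$ constant. The result is invariant in $d$ dimensions under $\hat g\to\Omega^2\hat g$, $\phi\to\Omega^{(2-d)/2}\phi$. The gauge $\phi=\kappa^{-1}$ has an ultralocal Faddeev--Popov determinant, which equals one in dimensional regularization. The effective action is therefore $\Gamma[\hat g,\phi]=\Gamma[g]$. It is Weyl invariant, and by (B) it is UV-finite without any subtraction.

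For every Ricci-flat $g$ and every smooth $\Omega>0$, the pair $\hat g=\Omega^2g$, $\phi=(\kappa\Omega)^{-1}$ solves the four-dimensional field equations. This includes the rescaled Schwarzschild and Kerr spacetimes of \cite{MR,BMR}, which follow the proposal of Narlikar and Kembhavi \cite{NK}. They are classical solutions of the explicit finite, ghost-free theory (\ref{point}).

\end{document}
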